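\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Exactly invariant subspaces of elliptic systems}
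\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an elliptic self-adjoint pseudodifferential system of positive order on a closed manifold. When its principal symbol has simple eigenvalues, Capoferri and Vassiliev constructed pseudodifferential projections which commute with $A$ up to a smoothing error, and they expected this error to be unavoidable in general. We determine when it can be removed, with no assumption on multiplicities. For almost every $A$, \emph{every} projection commuting with $A$ up to a smoothing error is a smoothing perturbation of a spectral projection of $A$. For a Baire generic $A$, even among differential operators, only trivial pseudodifferential projections commute with $A$ exactly. We also give a Diophantine criterion for an individual operator. As an application, we show that on any closed Riemannian manifold the spectrum of linear elasticity splits exactly into a longitudinal and a transverse part, provided the ratio of the Lam\'e parameters avoids a set of Hausdorff dimension zero.

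\medskip
\noindent{\bf 2020 MSC classes: } primary 58J40; secondary 35P20, 47A15, 47A55, 58J50.
\end{abstract}

\tableofcontents

\section{Statement of the problem}

Throughout, $E$ is a Hermitian vector bundle of rank $m$ over a compact connected manifold $M$ without boundary, and $d:=\dim M\ge2$. We fix a Riemannian metric. It gives us the Hilbert space $L^2$ of sections of $E$ and the cosphere bundle $S^*M$, which is connected. Columns of half-densities, as used in \cite{part1}, correspond to trivial $E$.

We write $\Psi^s$ for the Fr\'echet space of classical pseudodifferential operators of order $s$ on $E$. The principal symbols of $A,B,P$ are denoted by $a,b,p$ or by $A_\prin,B_\prin,P_\prin$. Two operators are \emph{congruent}, $B\equiv C$, if $B-C\in\Psi^{-\infty}$.

Fix $s>0$ and let $\cE^s$ be the set of elliptic symmetric operators in $\Psi^s$. Each $A\in\cE^s$ is self-adjoint on $H^s$ and has discrete spectrum. For $\sigma\subset\R$, the \emph{spectral projection} $\chi_\sigma(A)$ is the orthogonal projection onto the closed span of the eigenfunctions with eigenvalues in $\sigma$. We put $\theta(A):=\chi_{(0,\infty)}(A)$.

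\begin{definition}
An operator $P\in\Psi^0$ is an \emph{almost invariant projection} of $A\in\cE^s$ if
\begin{equation}\label{almost}
P^2\equiv P,\qquad P^*\equiv P,\qquad AP\equiv PA.
\end{equation}
It is an \emph{invariant projection} of $A$ if these three relations are equalities.
\end{definition}

A spectral projection that belongs to $\Psi^0$ is invariant. Examples are $0$, $\Id$, $\theta(A)$ and $\theta(-A)$. Projections congruent to one of these four will be called \emph{trivial}.

Let
\[
h^{(-m^-)}\le\dots\le h^{(-1)}<0<h^{(1)}\le\dots\le h^{(m^+)}
\]
be the eigenvalues of $a$, repeated according to multiplicity. They are continuous on $S^*M$. Link two indices $j,l$ if $h^{(j)}=h^{(l)}$ at some point, and call the classes of the resulting equivalence relation \emph{bands}. A band $J$ consists of consecutive indices of one sign. The eigenprojection $P^{(J)}$ of $a$ associated with $\{h^{(j)}:j\in J\}$ is smooth, since these eigenvalues never meet the others.

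The main theorem of Capoferri and Vassiliev \cite[Theorem~2.2]{part1} deals with simple eigenvalues, when each band is a single index. It provides almost invariant projections with principal symbols $P^{(J)}$, unique and mutually orthogonal modulo $\Psi^{-\infty}$. The first two relations in \eqref{almost} can always be made exact. Immediately after their theorem, the authors express the belief that for a general $A$ the third cannot be made exact as well. The distinction matters for eigenfunctions. An almost invariant projection sorts quasimodes by polarisation, but a true eigenfunction may still be an even mixture of two polarisations. This leads to three questions.

\medskip
\textbf{Question 1\ } Is an almost invariant projection of a typical operator congruent to an invariant one, whatever the multiplicities of the principal symbol?

\medskip
\textbf{Question 2\ } Are there operators, and in particular differential operators, for which this fails?

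\medskip
\textbf{Question 3\ } What decides the matter for a given operator?

\medskip
We shall answer all three. The answer to the first depends on whether `typical' refers to measure or to category.

\section{Main results}

Projections associated with separated parts of the spectrum of a matrix symbol have been constructed by Cordes \cite{cordes} and, semiclassically, by Bolte and Glaser \cite{bolte}, Nenciu and Sordoni \cite{NS} and Panati, Spohn and Teufel \cite{PST}. These constructions commute with the operator only up to a negligible error. The closest spectral result is in \cite{part2}, where, for simple eigenvalues of $a$, the spectrum of $A$ is approximated with superpolynomial accuracy by $m$ auxiliary series. That result does not assign a polarisation to the individual eigenfunctions of $A$, nor does the diagonalisation in \cite{diag}. We know of no earlier answer to Questions~1--3.

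Our proofs draw on ideas from elsewhere. The gap between modes and quasimodes was pointed out by Arnold \cite{arnold}. Comparing the velocities of eigenvalues, so as to control eigenfunctions for almost every value of a parameter, is the method of Hassell \cite{hassell}, Gomes \cite{gomes} and Gomes and Hassell \cite{GH}. Dietlein and Elgart \cite[Lemma~3.1]{DE} showed that a perturbation is nearly scalar on an isolated cluster of eigenvalues which it fails to split. Proposition~\ref{splitting} is a statement of this kind, which needs no isolation and bounds the dimension of the exceptional set. Lemma~\ref{noncrossing} is a version of the non-crossing rule of von Neumann and Wigner \cite{vNW}; compare \cite{teytel,GK}. Theorem~\ref{criterion} resembles the criterion for global hypoellipticity of Greenfield and Wallach \cite{GW}.

\medskip
We state five theorems. The first is the principal one.

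\begin{theorem}\label{main}
Let $r\ge1$ be an integer. Let $B_1,B_2,\ldots\in\Psi^{s-r}$ be symmetric operators whose principal symbols span a dense subspace of the continuous Hermitian symbols on $S^*M$. There is a set $\cN=\bigcup_n\cN_n\subset\cE^s$, with each $\cN_n$ Borel, which has the following properties.
\begin{enumerate}[(a)]
\item If $A\in\cE^s\setminus\cN$, then every almost invariant projection of $A$ is congruent to a spectral projection of $A$.
\item For all $A\in\cE^s$ and all $n$, the set $\{t\in\R:A+tB_n\in\cN_n\}$ has Hausdorff dimension zero.
\item Let $\omega_n$ be independent and uniformly distributed on $[-1,1]$, and let $\kappa_n>0$ be so small that $\sum_n\kappa_nB_n$ converges absolutely in $\Psi^{s-r}$. Then, for every $A\in\cE^s$,
\[
A+\sum_n\kappa_n\omega_nB_n\notin\cN\quad\text{almost surely}.
\]
\end{enumerate}
\end{theorem}

By (c), conclusion (a) holds for almost every operator in the sense of prevalence \cite{HSY}. Nothing is assumed about the multiplicities of $a$, and the projection need not come from a band. Since $r$ is arbitrary, the random perturbation can leave any given number of terms of the symbol unchanged.

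We next state the resulting form of \cite[Theorem~2.2]{part1}.

\begin{theorem}\label{bands}
Let $A\in\cE^s$.
\begin{enumerate}[(a)]
\item For each band $J$ there is an almost invariant projection $P_J$ with principal symbol $P^{(J)}$, unique up to congruence. Moreover, $P_JP_{J'}\equiv0$ for $J\ne J'$, and $\sum_JP_J\equiv\Id$.
\item If $A\notin\cN$, then $A$ has an \emph{exact band decomposition}: its spectrum can be partitioned into sets $\sigma_J$ such that $\chi_{\sigma_J}(A)\equiv P_J$. These sets are unique up to finitely many points.
\item Let $p$ be a smooth symbol of degree zero with $p^2=p=p^*$ and $[a,p]=0$ which is not a sum of some of the $P^{(J)}$. Then there is a symmetric $B\in\Psi^{s-1}$ such that $A+tB$ has an almost invariant projection with principal symbol $p$ for at most one $t\in\R$.
\end{enumerate}
\end{theorem}

Part (a) is essentially known from the works quoted above, and we prove it only for completeness. Part (c) shows that it cannot be extended to other symbols without conditions on the lower order terms. The new content is (b). The operators $\chi_{\sigma_J}(A)$ are pseudodifferential and satisfy all the relations of \cite[Theorem~2.2]{part1} exactly. In particular, \emph{every} normalised eigenfunction is polarised:
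\begin{equation}\label{polarised}
Av=\lambda v,\quad\lambda\in\sigma_J\qquad\Longrightarrow\qquad P_Jv=v+O(|\lambda|^{-\infty})\quad\text{in }C^\infty.
\end{equation}

`Almost every' cannot be replaced by `every'.

\begin{theorem}\label{baire}
Let $\cX$ be the real Fr\'echet space of symmetric operators in $\Psi^s$ or, for $s\in\mathbb N$, that of symmetric differential operators of order at most $s$ with smooth coefficients. For all $A$ in a residual subset of $\cX\cap\cE^s$, every invariant projection of $A$ is trivial.
\end{theorem}

Operators whose principal symbol has simple eigenvalues and $m^+\ge2$ form an open set, which for $s=m=2$ and trivial $E$ contains $\operatorname{diag}(-\Delta,-2\Delta)$. For these operators the $P_J$ with positive $J$ are nontrivial. Theorem~\ref{baire} therefore confirms the belief expressed in \cite{part1}, and does so with differential operators.

For the band projections, one parameter is enough. Let $A\in\cE^s$ and let $B\in\Psi^{s-r}$ be symmetric, where now $r\ge0$. Put
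\begin{equation}\label{btilde}
\alpha:=\frac{s-r}{2s},\qquad\widetilde b:=|a|^{-\alpha}\,b\,|a|^{-\alpha}.
\end{equation}
Let $W_J$ be the compact interval formed by the numbers $\langle e,\widetilde b(z)e\rangle$, where $z\in S^*M$ and $e$ is a unit vector in $\Ran P^{(J)}(z)$. We say that $B$ \emph{separates the bands} of $A$ if $W_J\cap W_{J'}=\varnothing$ for any two distinct bands of the same sign.

\begin{theorem}\label{line}
Suppose that, for each $t$ in an interval, $A+tB$ is elliptic and $B$ separates its bands. Then $A+tB$ has an exact band decomposition for all $t$ in this interval outside a set of Hausdorff dimension zero.
\end{theorem}

For any $A\in\cE^s$ and $r\ge1$ the hypothesis holds on all of $\R$ if $b=|a|^{2\alpha}\sum_J\beta_JP^{(J)}$ with distinct real $\beta_J$.

Finally, we turn to an individual operator. Put $\cH_A(\mu,\delta):=\Ran\chi_{[\mu-\delta,\mu+\delta]}(A)$.

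\begin{definition}
A \emph{coalescing pair} for $A$ consists of two sequences of unit vectors $u_n,w_n\in\cH_A(\mu_n,\delta_n)$, where $|\mu_n|\to\infty$ and $0<\delta_n=O(|\mu_n|^{-\infty})$. An almost invariant projection $P$ is \emph{resonant} if $\|u_n-Pu_n\|+\|Pw_n\|\to0$ for some coalescing pair.
\end{definition}

\begin{theorem}\label{criterion}
Let $P$ be an almost invariant projection of $A\in\cE^s$. There is a real function $f$ such that $f(A)\equiv A$ and $P$ is congruent to an invariant projection of $f(A)$. Furthermore, the following are equivalent.
\begin{enumerate}[(i)]
\item $P$ is not resonant.
\item For every symmetric $R\in\Psi^{-\infty}$, $P$ is congruent to a spectral projection of $A+R$.
\item For every symmetric $R\in\Psi^{-\infty}$, $P$ is congruent to an invariant projection of $A+R$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{main} uses pseudodifferential perturbations. Within the class of differential operators we obtain exact band decompositions almost everywhere only when a separating direction exists. This covers elasticity and all systems of rank two. The general case remains open; see subsection~\ref{diffsystems}.
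\end{remark}

Section~\ref{general} treats a fixed operator and proves Theorems~\ref{bands}(a),(c) and~\ref{criterion}. Section~\ref{measure} proves Theorems~\ref{main}, \ref{bands}(b) and~\ref{line}, and Section~\ref{category} proves Theorem~\ref{baire}. Examples are collected in Section~\ref{applications}.

\section{Almost invariant projections: general theory}\label{general}

\subsection{Preliminaries}

We use four standard facts, none of which involves multiplicities. Let $A\in\cE^s$.

\begin{enumerate}[(F1)]
\item Put $\Lambda:=|A|+\chi_{\{0\}}(A)$. For real $\beta$, the operator $\Lambda^\beta$ lies in $\Psi^{\beta s}$ and has principal symbol $|a|^\beta$ \cite{seeley}. In particular, $\theta(A)\in\Psi^0$.

\item If $T\in\Psi^{-s}$ is symmetric, the number of its eigenvalues exceeding $1/\lambda$ is
\[
\frac{\lambda^{d/s}}{(2\pi)^d}\int_{T^*M}\#\{\text{eigenvalues of }T_\prin(x,\xi)\text{ exceeding }1\}\,dx\,d\xi+o(\lambda^{d/s})
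\]
as $\lambda\to+\infty$ \cite{BS,ponge}.

\item List the eigenvalues $\lambda_k$ of $A$ in nondecreasing order, with $k$ running over an interval of $\mathbb Z$, and let $v_k$ be orthonormal eigenfunctions. By (F2), $1+|\lambda_k|\asymp(1+|k|)^{s/d}$. As $H^{ns}$ is the domain of $\Lambda^n$, an operator $R$ is smoothing if and only if $\langle v_k,Rv_l\rangle=O((1+|k|+|l|)^{-\infty})$.

\item The essential spectrum of a symmetric $Q\in\Psi^0$ is the set of eigenvalues of $Q_\prin$ over $S^*M$. Hence, if unit vectors $u_n$ tend weakly to zero, all limit points of $\langle u_n,Qu_n\rangle$ lie in the convex hull of this set.
\end{enumerate}

The vectors of a coalescing pair tend weakly to zero, so (F4) applies to them.

\begin{lemma}\label{quasimodes}
Let $u_n\in H^s$ be unit vectors with $\|(A-\mu_n)u_n\|=O(|\mu_n|^{-\infty})$, where $|\mu_n|\to\infty$. Then, for large $n$, $u_n$ lies within $O(|\mu_n|^{-\infty})$ of a unit vector in $\cH_A(\mu_n,\delta_n)$, for some $\delta_n=O(|\mu_n|^{-\infty})$. Moreover, $\|Ru_n\|=O(|\mu_n|^{-\infty})$ for every $R\in\Psi^{-\infty}$.
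\end{lemma}

\begin{proof}
Take $\delta_n^2:=\|(A-\mu_n)u_n\|+e^{-|\mu_n|}$. The component of $u_n$ orthogonal to $\cH_A(\mu_n,\delta_n)$ has norm at most $\delta_n$, which proves the first claim. The second follows from the first, because $R\Lambda^N$ is bounded for every $N$.
\end{proof}

Consequently, resonance of $P$ is unaffected when $A$ or $P$ is replaced by a congruent operator, $A$ remaining symmetric.

\subsection{Band projections}

\begin{proof}[Proof of Theorem~\ref{bands}(a)]
Put $p=P^{(J)}$, and call a symbol $x$ \emph{off-diagonal} if $px+xp=x$. The spectra of $a$ on $\Ran p$ and on $\ker p$ are disjoint, so $x\mapsto[a,x]$ is invertible on off-diagonal symbols.

Suppose that $P$ is symmetric, has principal symbol $p$ and satisfies
\begin{equation}\label{induction}
D:=P^2-P\in\Psi^{-k},\qquad[A,P]\in\Psi^{s-k}.
\end{equation}
For $k=1$ any symmetric quantisation of $p$ will do. Replacing $P$ by $P+(\Id-2P)D$ preserves \eqref{induction} and turns $D$ into $D^2(4D-3)$. So we may assume that $D\in\Psi^{-k-1}$. The identity
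\[
P[A,P]+[A,P]P-[A,P]=[A,D]
\]
then shows that the symbol $c$ of $[A,P]$ of degree $s-k$ is off-diagonal. It is also skew-Hermitian, so the off-diagonal solution of $[a,x]=-c$ is Hermitian. Adding to $P$ a symmetric operator in $\Psi^{-k}$ with principal symbol $x$ gives \eqref{induction} with $k+1$ in place of $k$. Asymptotic summation yields $P_J$.

If two such projections differ by an element of $\Psi^{-k}$, $k\ge1$, its symbol of degree $-k$ is off-diagonal and commutes with $a$. It therefore vanishes, and uniqueness follows by induction. In the same way, if $P_JP_{J'}\in\Psi^{-k}$, its symbol $x=P^{(J)}xP^{(J')}$ commutes with $a$ and vanishes. Finally, $\Id-\sum_JP_J$ has negative order and is congruent to its square, so it is smoothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bands}(c)]
Suppose that, at every $z\in S^*M$ and for every $j$, the symbol $p$ acts on the eigenspace of $h^{(j)}(z)$ as a scalar $\epsilon_j(z)\in\{0,1\}$. Taking limits of unit eigenvectors, we see that $\epsilon_j$ is continuous, hence constant. Linked indices have equal $\epsilon_j$, so $p$ is a sum of some of the $P^{(J)}$, contrary to assumption.

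Thus at some point $z$ there are nonzero eigenvectors $e\in\Ran p$ and $e'\in\ker p$ of $a$ with the same eigenvalue. Choose $B$ with $\langle e',b(z)e\rangle\ne0$. Let $P$ and $P'$ be almost invariant for $A+tB$ and $A+t'B$ respectively, both with principal symbol $p$. Then
\[
[A+tB,P'-P]+(t'-t)[B,P']\equiv0.
\]
In degree $s-1$ this reads $[a,x]+(t'-t)[b,p]=0$, where $x$ is the symbol of $P'-P$ of degree $-1$. Taking the matrix element between $e'$ and $e$ gives $(t'-t)\langle e',b(z)e\rangle=0$, so $t=t'$.
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}

We may assume that $P=P^*$.

\medskip
\textbf{Step 1: clusters.} In the notation of (F3), put
\[
\rho_n:=e^{-n}+\sup\bigl\{|\langle v_k,[A,P]v_l\rangle|:\max(|k|,|l|)\ge n\bigr\}.
\]
This sequence is decreasing and is $O(n^{-\infty})$. Cut the list of eigenvalues between $\lambda_k$ and $\lambda_{k+1}$ whenever $\lambda_{k+1}-\lambda_k>\rho_{|k|}^{1/2}$, and call the pieces \emph{clusters}. Equal eigenvalues lie in the same cluster. Since $\sum_n\rho_n^{1/2}<\infty$, each cluster is finite. Choose an eigenvalue $\mu_\nu$ in the $\nu$-th cluster, and let $\Pi_\nu$ be the spectral projection of that cluster. By (F3) and the rapid decay of $\rho_n$, the cluster has diameter $O(|\mu_\nu|^{-\infty})$. Also by (F3), an operator commuting with all the $\Pi_\nu$ is smoothing if and only if its blocks have norm $O(|\mu_\nu|^{-\infty})$.

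Let $k,l$ belong to different clusters and put $n=\max(|k|,|l|)$. There is a cut between them, so $|\lambda_k-\lambda_l|>\rho_n^{1/2}$. The identity
\[
(\lambda_k-\lambda_l)\langle v_k,Pv_l\rangle=\langle v_k,[A,P]v_l\rangle
\]
gives $|\langle v_k,Pv_l\rangle|\le\rho_n^{1/2}$. Hence $P\equiv\widetilde P:=\sum_\nu\Pi_\nu P\Pi_\nu$.

Since $\widetilde P^2\equiv\widetilde P$, the eigenvalues of the $\nu$-th block of $\widetilde P$ lie within $O(|\mu_\nu|^{-\infty})$ of $\{0,1\}$. Therefore $P':=\chi_{(1/2,\infty)}(\widetilde P)$ is an orthogonal projection which is congruent to $P$ and commutes with each $\Pi_\nu$. It is an invariant projection of $f(A):=\sum_\nu\mu_\nu\Pi_\nu\equiv A$. This proves the first assertion.

\medskip
\textbf{Step 2: (i) implies (ii).} By Lemma~\ref{quasimodes} it suffices to treat $R=0$. Suppose that infinitely many blocks of $P'$ differ from both $0$ and $\Pi_\nu$. Choosing in each of them a unit vector in $\Ran P'$ and a unit vector in $\ker P'$, we get a coalescing pair which makes $P$ resonant. So there are only finitely many such blocks, and $P'$ is congruent to a spectral projection.

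\medskip
\textbf{Step 3: (iii) implies (i).} Since (ii) clearly implies (iii), this step will finish the proof. Let $P$ be resonant. By Step~1 we may assume that $P$ is an invariant projection of $A$. For large $n$, the $P$-invariant space $\cH_A(\mu_n,\delta_n)$ meets both $\Ran P$ and $\ker P$ nontrivially. So it contains unit eigenfunctions $u_n'\in\Ran P$ and $w_n'\in\ker P$ of $A$. Pass to a subsequence along which the intervals $[\mu_n-\delta_n,\mu_n+\delta_n]$ are disjoint.

Redefine $A$ on the span of $u_n'$ and $w_n'$ so that $e_n^\pm:=(u_n'\pm w_n')/\sqrt2$ become eigenfunctions. Choose their eigenvalues to be two distinct points of the $n$-th interval outside the spectrum of $A$. By (F3) the new operator is $A+R$ with $R\in\Psi^{-\infty}$, and the new eigenvalues are simple. Any invariant projection $P''$ of $A+R$ therefore maps $e_n^+$ to $0$ or to $e_n^+$. In either case $\|(P''-P)e_n^+\|=1/\sqrt2$. Thus $P''-P$ is not even compact, and (iii) fails.\qed

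\section{Exactness for almost every operator}\label{measure}

\subsection{Splitting of coalescing pairs}

For a symmetric $B\in\Psi^s$, let $\cN(B)$ be the set of $A\in\cE^s$ which have a coalescing pair such that
\begin{equation}\label{Delta}
\Delta_n:=\langle u_n,Bu_n\rangle-\langle w_n,Bw_n\rangle\quad\text{is not}\quad O(|\mu_n|^{-\infty}).
\end{equation}

This set is Borel. Indeed, it equals $\bigcup_K\bigcap_N\mathcal U_{K,N}$, with $K,N\in\mathbb N$, where $A\in\mathcal U_{K,N}$ means that
\[
|\langle u,Bu\rangle-\langle w,Bw\rangle|>|\mu|^{-K}
\]
for some unit vectors $u,w\in\cH_A(\mu,\delta)$ with $|\mu|>N$ and $0<\delta<|\mu|^{-N}$. By slightly increasing $\delta$ we can ensure that $\mu\pm\delta$ are not eigenvalues. The spectral projection, as a map $L^2\to H^s$, then depends continuously on $A$. So $\mathcal U_{K,N}$ is open.

\begin{proposition}\label{splitting}
For any symmetric $A,B\in\Psi^s$, the set $\{t\in\R:A+tB\in\cN(B)\}$ has Hausdorff dimension zero.
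\end{proposition}

The idea is that a pair satisfying \eqref{Delta} produces a sharp corner in the graph of a convex function of $t$, and a Lipschitz convex function has few sharp corners.

\begin{proof}
Put $A_t=A+tB$. Changing the signs of $A$ and $B$ reduces the case $\mu_n\to-\infty$ to the case $\mu_n\to+\infty$. We consider only the latter, so that $m^+\ge1$. Countable unions preserve dimension zero. We may therefore restrict $t$ to a compact interval $I$, and assume that on a compact interval $I'$ containing $I$ in its interior the $A_t$ are elliptic and have a common resolvent point $\lambda_*\in\R$.

\medskip
\textbf{Step 1: convex functions.} The compact operators $T_t:=(A_t-\lambda_*)^{-1}$ are smooth in $t$ in operator norm. Their derivatives $T_t'=-T_tBT_t$ and $T_t''=2T_tBT_tBT_t$ have norm at most some constant $C$ on $I'$. Let $\lambda_1(t)\le\lambda_2(t)\le\dots$ now denote the eigenvalues of $A_t$ above $\lambda_*$. Ky Fan's principle \cite{fan} states that
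\begin{equation}\label{kyfan}
S_k(t):=\sum_{i=1}^k\frac1{\lambda_i(t)-\lambda_*}=\max_\Pi\Tr(\Pi T_t),
\end{equation}
the maximum being over orthogonal projections of rank $k$. Each function $\Tr(\Pi T_t)+Ckt^2/2$ is convex. Hence
\[
F_k(t):=S_k(t)+Ckt^2/2
\]
is convex on $I'$. Its Lipschitz constant is at most $C'k$, with $C'$ independent of $k$.

\medskip
\textbf{Step 2: the exceptional set.} For $L,N\in\mathbb N$ and large $k$, put $\eta:=k^{-N}$ and
\[
Z_{k,L,N}:=\{t\in I:F_k(t+\eta)+F_k(t-\eta)-2F_k(t)\ge k^{-L}\eta\}.
\]
If $t$ lies in this set, the positive measure $F_k''$ gives mass at least $k^{-L}$ to the interval $(t-\eta,t+\eta)$. The total mass of $F_k''$ is at most $2C'k$. A maximal $2\eta$-separated subset of $Z_{k,L,N}$ thus has at most $2C'k^{L+1}$ points, and $Z_{k,L,N}$ is covered by that many intervals of length $4k^{-N}$. It follows that $\limsup_kZ_{k,L,N}$ has dimension at most $(L+2)/N$. Consequently,
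\[
Z:=\bigcup_L\bigcap_N\limsup_{k\to\infty}Z_{k,L,N}
\]
has dimension zero.

\medskip
\textbf{Step 3: a coalescing pair produces corners.} Fix $t\in I$ such that $A_t$ has a coalescing pair satisfying \eqref{Delta} with $\mu_n\to+\infty$. We show that $t\in Z$. After passing to a subsequence and, if necessary, exchanging $u_n$ and $w_n$, we have $\Delta_n\ge\mu_n^{-K}$ for some $K$. Let $k=k_n$ be the least index such that $\lambda_k(t)\in[\mu_n-\delta_n,\mu_n+\delta_n]$. Then $k\asymp\mu_n^{d/s}$ by (F2). We drop the subscript $n$.

The space $\cH_{A_t}(\mu,\delta)$ is invariant under $T_t$. On it, $T_t=(\mu-\lambda_*)^{-1}+O(k^{-\infty})$ and $B$ has norm $O(\mu)$. Therefore both $\langle u,T_tu\rangle$ and $\langle w,T_tw\rangle$ equal $(\lambda_k(t)-\lambda_*)^{-1}+O(k^{-\infty})$, and
\begin{equation}\label{velocity}
\langle w,T_t'w\rangle-\langle u,T_t'u\rangle=(\mu-\lambda_*)^{-2}\Delta+O(k^{-\infty})\ge2k^{-L}
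\end{equation}
for some fixed $L$ and all large $n$.

Let $\Pi$ be the spectral projection of $A_t$ associated with $\lambda_1(t),\dots,\lambda_{k-1}(t)$. It annihilates $u$ and $w$. In \eqref{kyfan}, use $\Pi+\langle w,\cdot\,\rangle w$ as a trial projection at $t+\eta$, and $\Pi+\langle u,\cdot\,\rangle u$ at $t-\eta$. Add the two inequalities and apply Taylor's formula. The terms $\pm\eta\Tr(\Pi T_t')$ cancel, and \eqref{velocity} gives
\[
S_k(t+\eta)+S_k(t-\eta)\ge2S_k(t)+2k^{-L}\eta-Ck\eta^2-O(k^{-\infty}).
\]
The second difference of $Ckt^2/2$ equals $Ck\eta^2$, so
\[
F_k(t+\eta)+F_k(t-\eta)-2F_k(t)\ge2k^{-L}\eta-O(k^{-\infty}).
\]
For each fixed $N$ and $\eta=k^{-N}$, the right-hand side exceeds $k^{-L}\eta$ when $n$ is large. Thus $t\in Z$.
\end{proof}

We shall use \eqref{Delta} in a normalised form. For a symmetric $B\in\Psi^{s-r}$, $r\ge0$, put $\widetilde B:=\Lambda^{-\alpha}B\Lambda^{-\alpha}\in\Psi^0$. Its principal symbol is $\widetilde b$, see \eqref{btilde}.

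\begin{lemma}\label{normalised}
If $A\in\cE^s\setminus\cN(B)$, then $\langle u_n,\widetilde Bu_n\rangle-\langle w_n,\widetilde Bw_n\rangle\to0$ for every coalescing pair.
\end{lemma}

\begin{proof}
The space $\cH_A(\mu_n,\delta_n)$ is invariant under $\Lambda$. On it, $\Lambda^{-\alpha}=|\mu_n|^{-\alpha}+O(|\mu_n|^{-\infty})$ and $B$ has norm $O(|\mu_n|)$. The difference in question is therefore $|\mu_n|^{-2\alpha}\Delta_n+O(|\mu_n|^{-\infty})=O(|\mu_n|^{-\infty})$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main}, \ref{bands}(b) and~\ref{line}}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\cN_n:=\cN(B_n)$. Part (b) is Proposition~\ref{splitting}.

For (c), the random operator is a continuous function of $\omega\in[-1,1]^{\mathbb N}$ with values in $\cE^s$. The event that it lies in $\cN_n$ is Borel. By (b), its sections in the variable $\omega_n$ have measure zero, so it has probability zero by Fubini's theorem. Now take the union over $n$.

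For (a), let $A\notin\cN$. Since $\Delta_n$ is linear in $B$, we have $A\notin\cN(B)$ for every finite real linear combination $B$ of the $B_n$. Let $P=P^*$ be an almost invariant projection of $A$. By density we can choose such a $B$ with $\max_{S^*M}\|\widetilde b-p\|\le1/4$. If $P$ were resonant, (F4) applied to $\widetilde B-P$ would give
\[
\liminf_n\langle u_n,\widetilde Bu_n\rangle\ge\frac34,\qquad\limsup_n\langle w_n,\widetilde Bw_n\rangle\le\frac14,
\]
contradicting Lemma~\ref{normalised}. So $P$ is not resonant, and Theorem~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bands}(b)]
By Theorem~\ref{main}, each $P_J$ is congruent to $\chi_{\sigma_J}(A)$ for some subset $\sigma_J$ of the spectrum. A spectral projection is compact only if it involves finitely many eigenvalues. So Theorem~\ref{bands}(a) shows that the $\sigma_J$ have finite pairwise intersections and cover all but finitely many eigenvalues. A finite adjustment makes them a partition. If also $\chi_\sigma(A)\equiv P_J$, then $\chi_\sigma(A)-\chi_{\sigma_J}(A)$ is compact, so $\sigma$ and $\sigma_J$ differ in finitely many eigenvalues.
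\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}]
By Proposition~\ref{splitting}, Theorem~\ref{criterion} and the preceding proof, it suffices to show the following: if $A\in\cE^s\setminus\cN(B)$ and $B$ separates the bands of $A$, then no $P_J$ is resonant.

Suppose that $u_n,w_n$ make $P_J$ resonant. Along a subsequence, $\|P_{J'}w_n\|$ is bounded away from zero for some $J'\ne J$. We have
\[
(A-\mu_n)P_{J'}w_n=P_{J'}(A-\mu_n)w_n+[A,P_{J'}]w_n=O(|\mu_n|^{-\infty}).
\]
By Lemma~\ref{quasimodes} we can enlarge $\delta_n$ and replace $w_n$ so as to obtain a coalescing pair with $\|u_n-P_Ju_n\|+\|w_n-P_{J'}w_n\|\to0$.

Let $Q\in\Psi^0$ be symmetric and $\beta$ real. Applying (F4) to $P_J^*(Q-\beta)P_J$, we see that the limit points of $\langle u_n,Qu_n\rangle$ lie between the extreme values of the quadratic form of $Q_\prin$ on unit vectors in $\Ran P^{(J)}$. The same holds for $w_n$ and $J'$. The choice $Q=A\Lambda^{-1}$ shows that $J$ and $J'$ both have the sign of $\mu_n$ for large $n$. The choice $Q=\widetilde B$, together with Lemma~\ref{normalised}, shows that $W_J$ meets $W_{J'}$. This is a contradiction.
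\end{proof}

\section{Failure of exactness for generic operators}\label{category}

An invariant projection of an operator with simple spectrum labels each eigenvalue by $0$ or $1$. We shall see that the non-crossing rule tends to freeze these labels under deformation, whereas Weyl's law forces their frequency to change.

In this section $\cO$ is a nonempty convex open subset of $\cX\cap\cE^s$ whose elements have $m^+\ge2$ and a common resolvent point $\lambda_*\in\R$. We denote by $\lambda_1(A)\le\lambda_2(A)\le\dots$ the eigenvalues of $A\in\cO$ above $\lambda_*$, and by $v_k$ corresponding orthonormal eigenfunctions. Each $\lambda_k$ is continuous on $\cO$.

\subsection{Three lemmata}

\begin{lemma}\label{noncrossing}
For each $k$, the set $\cS_k$ of $A\in\cO$ for which $\lambda_k(A)$ is simple is open, dense and connected.
\end{lemma}

\begin{proof}
Openness is clear. It suffices to show that any $A_0,A_1\in\cO$ can be moved arbitrarily little so that the whole segment $A_t=(1-t)A_0+tA_1$, $0\le t\le1$, lies in $\cS_k$.

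We first arrange the following property.
\begin{itemize}
\item[$(*)$] For all $t\in[0,1]$ and orthonormal $u,w\in\ker(A_t-\lambda_k(A_t))$ there is an $L^2$-bounded $V\in\cX$ with $\langle u,Vw\rangle\ne0$.
\end{itemize}
In the pseudodifferential case take $V=\langle w,\cdot\,\rangle u+\langle u,\cdot\,\rangle w$. In the differential case, equip $M$ and $E$ with real analytic structures. After conjugation by a smooth bundle automorphism we may assume that the Hermitian metric and the density are analytic. Analytic sections of an analytic bundle are dense in the smooth ones \cite{grauert,hirsch}, so we may move $A_0$ and $A_1$ to symmetric operators with analytic coefficients. The eigenfunctions of the elliptic systems $A_t$ are then analytic \cite{MN}. As $M$ is connected, $u$ and $w$ are both nonzero at some point. A suitable Hermitian endomorphism of $E$ supported near that point serves as $V$.

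By elliptic estimates, the triples $(t,u,w)$ in $(*)$ form a compact subset of $\R\times L^2\times L^2$. So finitely many operators $V_1,\dots,V_N$ suffice in $(*)$. By the same compactness, they also suffice for the operators
\[
A_{t,y}:=A_t+\sum_iy_iV_i
\]
when $(t,y)$ lies in a small neighbourhood of $[0,1]\times\{0\}$ in $\R\times\R^N$.

Let $Y_n$ be the part of this neighbourhood where $\lambda_k$ has multiplicity exactly $n\ge2$, and fix a point of $Y_n$. Near it, the $n$ eigenvalues close to $\lambda_k$ have a spectral subspace with a smooth orthonormal frame $f_1,\dots,f_n$. At nearby points of $Y_n$ the matrix $H:=(\langle f_j,A_{t,y}f_l\rangle)$ is scalar. Hence the trace-free part $\Phi$ of its upper left $2\times2$ block vanishes there. At the chosen point,
\[
\partial_{y_i}H=(\langle f_j,V_if_l\rangle),
\]
because the derivatives of the frame contribute $\lambda_k\,\partial_{y_i}\langle f_j,f_l\rangle=0$.

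If $d\Phi$ had rank at most one, the compressions of all the $V_i$ to the span of $f_1,f_2$ would be diagonal in one orthonormal basis $u,w$. This contradicts the choice of the $V_i$. So $d\Phi$ has rank at least two, and $Y_n$ is locally contained in a submanifold of codimension two. The projection of $\bigcup_nY_n$ to $\R^N$ therefore has measure zero. Any small $y$ outside this projection gives the required segment.
\end{proof}

\begin{lemma}\label{symbols}
For all $A$ in a residual subset of $\cO$, the set $\Omega(A)\subset S^*M$ on which $a$ has simple eigenvalues is connected and has full measure.
\end{lemma}

\begin{proof}
Hermitian matrices with a multiple eigenvalue form a finite union of unitarily invariant submanifolds of codimension at least three \cite{vNW}. These define submanifolds of the bundle of Hermitian endomorphisms over $S^*M$. By compactness, there is a finite-dimensional subspace of $\cX$ whose principal symbols span every fibre of this bundle. The parametric transversality theorem \cite{hirsch} shows that $a$ is transverse to all these submanifolds for a dense set of $A$. Exhausting each submanifold by compact sets, we see that transversality is a countable intersection of open conditions.

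For a transverse $a$, the complement of $\Omega(A)$ is closed and is a finite union of submanifolds of codimension at least three. It has measure zero and does not disconnect $S^*M$.
\end{proof}

For $\Gamma\subset\{1,\dots,m^+\}$ define a continuous function on $\cO$ by
\[
\gamma_\Gamma(A):=\frac{\sum_{j\in\Gamma}\int_{S^*M}(h^{(j)})^{-d/s}}{\sum_{j=1}^{m^+}\int_{S^*M}(h^{(j)})^{-d/s}}\,,
\]
where the integrals are taken with respect to the Liouville measure.

\begin{lemma}\label{nonconstant}
If $\Gamma$ is nonempty and proper, then $\gamma_\Gamma$ is not constant on $\cO$.
\end{lemma}

\begin{proof}
Fix $B\in\cX$ whose principal symbol $b$ is a real scalar function, not identically zero. In the differential case one can take $b=\xi(X)^s$ for a nonzero vector field $X$. Put
\[
\beta_j(A):=\max_{S^*M}\frac{|b|}{h^{(j)}}\,,\qquad\text{so that}\quad\beta_1\ge\beta_2\ge\dots\ge\beta_{m^+}.
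\]

We claim that $\beta_1>\beta_2$ for some operator in $\cO$. Start from any $A\in\cO$, and let $|b|/h^{(1)}$ attain its maximum at $z_0=(x_0,\xi_0)$. Choose a smooth section $e$ of $E$ such that $e(x_0)$ is a unit eigenvector of $a(z_0)$ with eigenvalue $h^{(1)}(z_0)$. For small $\eta>0$ there is an $A'\in\cO$ with principal symbol $a-\eta\,b(z_0)\,b\,ee^*$. This perturbation lowers $h^{(1)}(z_0)$, so $\beta_1(A')>\beta_1(A)$. It has rank at most one, so by interlacing the new $h^{(2)}$ is nowhere smaller than the old $h^{(1)}$. Thus $\beta_2(A')\le\beta_1(A)$, and the claim follows.

Take $A\in\cO$ with $\beta_1>\beta_2$, and suppose that $\gamma_\Gamma$ is identically equal to $\gamma$. Then $0<\gamma<1$. Put $q_j:=1-\gamma$ for $j\in\Gamma$ and $q_j:=-\gamma$ otherwise, so that $q_1\ne0$. Evaluating $\gamma_\Gamma$ at $A+tB$ gives
\[
\sum_{j=1}^{m^+}q_j\int_{S^*M}(h^{(j)}+tb)^{-d/s}=0
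\]
for all small $t$. Expanding in powers of $t$, we get
\[
\sum_{j=1}^{m^+}q_j\int_{S^*M}(h^{(j)})^{-d/s}\bigl(b/h^{(j)}\bigr)^n=0,\qquad n=0,1,2,\dots.
\]
As $n\to\infty$ through even values, the $n$-th root of the $j$-th integral tends to $\beta_j$. The term $j=1$ therefore dominates, and the sum cannot vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{baire}}

It suffices to show that, for generic $A$, each invariant projection $P$ satisfies
\begin{equation}\label{goal}
P\theta(A)\equiv0\quad\text{or}\quad P\theta(A)\equiv\theta(A).
\end{equation}
The same statement for $-A$ then completes the proof. An idempotent of negative order is smoothing, so \eqref{goal} need only be checked on principal symbols. It is automatic if $m^+\le1$. Since meagreness is a local property, we may work in a set $\cO$ as above.

Let $\mathcal R$ be the intersection of all the $\cS_k$ with the set from Lemma~\ref{symbols}. It is residual in $\cO$. Let $A\in\mathcal R$ have an invariant projection $P$. Then $Pv_k=\epsilon_kv_k$ with $\epsilon_k\in\{0,1\}$.

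On $\Omega(A)$ the symbol $p$ commutes with $a$, so it acts on each eigenline of $a$ as $0$ or $1$. These values are constant, because $\Omega(A)$ is connected. Let $\Gamma$ be the set of positive indices for which the value is $1$. If \eqref{goal} fails, then $\Gamma$ is nonempty and proper. Applying (F2) to $PA\Lambda^{-2}$ and to $A\Lambda^{-2}$, we obtain
\begin{equation}\label{frequency}
\lim_{N\to\infty}\frac1N\sum_{k=1}^N\epsilon_k=\gamma_\Gamma(A).
\end{equation}

Fix a sequence of symmetric operators $Q_i\in\Psi^0$ whose principal symbols are dense in the continuous Hermitian symbols on $S^*M$. By (F4), there are $i$ and $n$ such that
\begin{equation}\label{test}
|\langle v_k,Q_iv_k\rangle-\epsilon_k|\le\tfrac14\qquad\text{for all }k\ge n.
\end{equation}
For nonempty proper $\Gamma$, let $\cG=\cG(\Gamma,i,n)$ be the set of $A\in\mathcal R$ having an invariant projection that satisfies \eqref{frequency} and \eqref{test}. These countably many sets contain every $A\in\mathcal R$ for which \eqref{goal} fails. We show that each of them is nowhere dense.

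Suppose that $\cG$ is dense in some nonempty convex open subset of $\cO$, and rename this subset $\cO$. For $k\ge n$, the function $A\mapsto\langle v_k,Q_iv_k\rangle$ is continuous on $\cS_k$. By \eqref{test} it avoids the interval $(\frac14,\frac34)$ on a dense subset of $\cS_k$, and hence on all of $\cS_k$. By Lemma~\ref{noncrossing}, it stays on one side of this interval. Thus, for each $k\ge n$, the label $\epsilon_k$ is the same for all $A\in\cG\cap\cO$.

By \eqref{frequency}, $\gamma_\Gamma$ is constant on $\cG\cap\cO$, and by continuity it is constant on $\cO$. This contradicts Lemma~\ref{nonconstant}.\qed

\section{Applications}\label{applications}

\subsection{A Diophantine example}

On the torus $\R^d/(2\pi\mathbb Z)^d$ with $d\ge4$, consider $A=\operatorname{diag}(-\Delta,-t\Delta)$, $t>1$, and $P=\operatorname{diag}(1,0)$. By the four-square theorem, the two blocks of $A$ have the eigenvalues $n$ and $tn'$, where $n,n'$ run over all nonnegative integers. So $P$ is resonant precisely when $|n-tn'|=O(n^{-\infty})$ along a sequence of pairs with $n\to\infty$, that is, when $t$ is rational or a Liouville number.

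By Theorem~\ref{criterion}, these are exactly the values of $t$ for which some smoothing perturbation of $A$ has no invariant projection congruent to $P$. They form a residual set of Hausdorff dimension zero.

\subsection{Elasticity operator}

Let $(M,g)$ be any closed connected Riemannian manifold of dimension $d\ge2$, and let $E$ be its complexified tangent bundle. Divided by the shear modulus, the Lam\'e operator of \cite[subsection~8.2]{part1} is
\[
\mathcal L_t=-(\nabla_\beta\nabla^\beta+\operatorname{Ric})-t\operatorname{grad}\operatorname{div},
\]
where $t>0$ is one plus the ratio of the Lam\'e parameters. Because of the Ricci term, $\mathcal L_t$ does not in general respect the Hodge decomposition.

\begin{theorem}
For all $t>0$ outside a set of Hausdorff dimension zero, $\mathcal L_t$ has an exact band decomposition. In particular, each of its eigenfunctions is either longitudinal or transverse in the sense of \eqref{polarised}.
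\end{theorem}

\begin{proof}
There are two bands. The transverse one has eigenvalue $|\xi|^2$, of multiplicity $d-1$, and the longitudinal one has eigenvalue $(1+t)|\xi|^2$. For $B=-\operatorname{grad}\operatorname{div}$ and $r=0$, the intervals $W_J$ reduce to the points $0$ and $(1+t)^{-1}$. Theorem~\ref{line} applies.
\end{proof}

\subsection{Differential systems}\label{diffsystems}

Let $A\in\cE^s$ be a differential operator and let $m=2$. Unless there are two bands of the same sign, the $P_J$ are trivial, and $A$ has an exact band decomposition. In the remaining case we may assume that $0<h^{(1)}<h^{(2)}$.

Let $B$ be a symmetric differential operator with scalar principal symbol $\tr a$. Then $\widetilde b$ acts on the $j$-th eigenline as $(h^{(1)}+h^{(2)})/h^{(j)}$. This exceeds $2$ for $j=1$ and is less than $2$ for $j=2$. So $B$ separates the bands of $A$, and of all operators near $A$. By the proof of Theorem~\ref{line}, the differential operators of rank two without an exact band decomposition are contained in countably many sets $\cN(B)$ with differential $B$. Proposition~\ref{splitting} and Fubini's theorem then show, as in Theorem~\ref{main}(c), that \emph{almost every elliptic self-adjoint differential system of rank two has an exact band decomposition}.

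In higher rank a separating differential operator need not exist. On a flat $3$-torus take $a=\sum_\beta\xi_\beta\Sigma_\beta$, where the $\Sigma_\beta$ are the spin-$\frac32$ matrices. By rotational symmetry, the spherical averages of $P^{(j)}$ and of $\xi_\beta P^{(j)}/h^{(j)}$ are the same for $j=1$ and $j=2$. Hence $W_{\{1\}}$ meets $W_{\{2\}}$ for every differential $B$ of order at most one. We do not know whether almost every differential system of arbitrary rank has an exact band decomposition.

\end{document}
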